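\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Bl}{\mathcal{B}^l}
\newcommand{\Tl}{\mathcal{T}^l}
\newcommand{\Fl}{\mathcal{F}^l}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\whPhi}{{\widehat{\Phi}}}
\newcommand{\bo}{{\overline{\omega}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Slope stability and limit tilt stability]{A short proof of the comparison between slope stability and limit tilt stability on Weierstrass elliptic threefolds}
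\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lo proved that, on a class of $K$-trivial Weierstra{\ss} elliptic threefolds, the relative Fourier-Mukai transform matches slope stability with limit tilt stability up to modification in codimension 2. We give a short proof of both directions of this theorem under the original hypotheses. After rescaling, the tilt slope converges to the slope of the inverse transform, and torsion sheaves are controlled by the sign of its denominator. No information about sheaves on the fibers is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
A Weierstra{\ss} elliptic threefold $p : X \to B$ carries an autoequivalence $\Phi$ of $D^b(X)$ whose kernel is the relative Poincar\'e sheaf. The transform of a slope stable sheaf is in general a 2-term complex, so any stability it inherits must be a stability for complexes. Lo identified the right notion in \cite{LoP,LoW}. One takes the tilt stability of Bayer-Macr\`i-Toda \cite{BMT} and lets the polarisation move towards the fiber direction along a particular curve. The result is called \emph{limit tilt stability}.

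\subsection{Main results}
We give a new proof of the main theorem of \cite{LoW}, which reads informally as follows.

\begin{thmintro}[Lo; see Theorem \ref{thm:main}]
Let $p : X \to B$ be as in \ref{para:fibration}.
\begin{itemize}
\item[(A)] Let $E$ be a slope stable torsion-free sheaf satisfying a vanishing condition \textup{(V)} in codimension 2, for instance a slope stable reflexive sheaf. Then $\Phi E[1]$ is limit tilt stable.
\item[(B)] The inverse transform of a limit tilt semistable object of nonzero fiber degree has a slope semistable torsion-free sheaf as $H^0$, a sheaf of dimension at most 1 as $H^1$, and no other cohomology.
\end{itemize}
\end{thmintro}

We use three standard facts about $\Phi$: the form of its inverse, its cohomological amplitude, and its action on Chern characters. Apart from these and generalities on tilting, everything is proved here, including the existence of the heart on which limit tilt stability is defined. The Harder-Narasimhan property of limit tilt stability is a separate result of \cite{LoW}, which we neither use nor reprove.

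\smallskip
\textbf{Main ideas of the proof.} The limiting phases computed in \cite{LoW} take only the values $0$ and $\pm\frac12$, so they do not distinguish objects of positive fiber degree. We rescale the tilt slope before passing to the limit. The rescaled tilt slope of $\Phi E[1]$ is exactly
\[
  \frac{C_v\, d(E) - \eps\, e(E)}{r(E) - \eps\, c(E)}, \qquad C_v \to C>0, \quad \eps \to 0^+,
\]
where $r$ and $d$ are rank and degree, and $e/c$ is a slope for 1-dimensional sheaves. The heart that these objects $E$ belong to is a tilt of $\Coh(X)$, and the denominator is nonnegative on it. This positivity shows that only torsion sheaves are shifted by the tilt. It also shows that the torsion sheaves which are not shifted have limit slope $+\infty$. Both parts of the theorem then reduce to comparing limit slopes in $[-\infty,+\infty]$.

\subsection{Relation to prior work}
The only earlier proof we know is the one in \cite{LoW}, which refers to the product case \cite{LoP} for many of its steps. It sorts sheaves by support and by the degree in which their transforms sit, and computes phases for each class. It then proves (A) in eight cases, and (B) through five lemmas on subcategories and semistable objects of the limit heart. The surface analogue in \cite{LLM} follows the same plan. Here Proposition \ref{prop:limit} replaces the classification, the phase computations and the five lemmas.

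Several ingredients are taken from earlier work. The limit heart, the curve \eqref{eq:curve} and the matching of Chern characters behind Lemma \ref{lem:numerical} are from \cite{LoP,LoW}, where the twist by $-\frac12p^\ast K_B$ is credited to Z.~Zhang. The expansions giving the finite limits in Proposition \ref{prop:limit} occur in the last case of Lo's proof of (A). The statements in Lemmas \ref{lem:torsionpair} and \ref{lem:heart} are also Lo's; we prove them directly, using for the second a sign argument of the kind in \cite[Section 6]{BrE}. Comparing stabilities across an equivalence by viewing one heart as a tilt of the other is the theme of \cite{LoT}, whose geometric applications are to elliptic curves and surfaces. Finally, recovering slope stability from the leading term of a tilt slope is familiar from the large volume limit \cite[Section 14]{BrK}, \cite[Section 7.2]{BMT}.

\subsection{Outline of the paper}
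Section \ref{sec:prelim} lists the hypotheses and the results we quote. Section \ref{sec:cohom} computes the tilt slope of a transform, and Section \ref{sec:heart} describes the limit heart and its inverse transform. Limit slopes are found in Section \ref{sec:slopes}, and the theorem is proved in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The elliptic fibration}\label{para:fibration}
We work over $\mathbb{C}$. Let $p : X \to B$ be a Weierstra{\ss} fibration \cite[Section 6.2]{FMNT} from a smooth projective threefold to a smooth projective surface, with section $\Theta$ and fiber class $f$. The hypotheses are those of \cite{LoW}:
\begin{enumerate}
\item $\omega_X \cong \mathcal{O}_X$.
\item $H^{2i}(X,\mathbb{Q}) = \Theta p^\ast H^{2i-2}(B,\mathbb{Q}) \oplus p^\ast H^{2i}(B,\mathbb{Q})$ for all $i$.
\item $K_B \equiv hH_B$ for an ample class $H_B$ and some $h \in \mathbb{R}$, and $\Theta + vp^\ast H_B$ is ample for $v \gg 0$.
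\end{enumerate}
Put $D = p^\ast H_B$ and $\beta = -\frac12 p^\ast K_B$. Then $D$ is nef, $D^2 \equiv H_B^2 f$, and adjunction gives $\Theta^2 \equiv h\Theta D$.

\subsection{Notation}
Sheaves are coherent, and the dimension of a sheaf is that of its support. We write $H^i(E)$ for the cohomology sheaves of $E \in D^b(X)$, and $D^{[0,1]}$ for the category of objects with $H^i=0$ for $i \neq 0,1$. Angle brackets denote extension closure, and $\ch^\beta = \exp(-\beta)\,\ch$.

\subsection{Torsion pairs and tilting}\label{para:tilting}
A torsion pair $(\Tc,\Fc)$ in $\Coh(X)$ determines the heart $\langle \Fc[1],\Tc\rangle$ of a bounded t-structure \cite{HRS}. Its objects are the complexes with $H^{-1} \in \Fc$, $H^0 \in \Tc$ and no other cohomology.

Conversely, let $\Ac \subset D^{[0,1]}$ be the heart of a bounded t-structure. By \cite[Lemma 1.1.2]{Pol}, the pair $(\Coh(X) \cap \Ac[1],\, \Coh(X) \cap \Ac)$ is a torsion pair in $\Coh(X)$, and each $E \in \Ac$ sits in an $\Ac$-short exact sequence
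\begin{equation}\label{eq:canonical}
  0 \to H^0(E) \to E \to H^1(E)[-1] \to 0.
\end{equation}
In particular, if a sheaf lies in $\Ac$ then so do its subsheaves.

\subsection{Fourier-Mukai transforms}\label{para:FMT}
Let $\Phi$ be the transform defined by the relative Poincar\'e sheaf. By \cite[Section 6.2]{FMNT} there is a second relative transform $\whPhi$ with
\[
  \whPhi\Phi \cong [-1] \cong \Phi\whPhi,
\]
and both $\Phi$ and $\whPhi$ send sheaves into $D^{[0,1]}$. Let $W_{i,\Phi}$ be the category of sheaves $A$ for which $\Phi A[i]$ is a sheaf, and define $W_{i,\whPhi}$ likewise.

By (2), any $E \in D^b(X)$ has $\ch(E) = (n,\ x\Theta + p^\ast S,\ \Theta p^\ast\eta + yf,\ s)$ with $n,x,y,s \in \mathbb{Q}$ and $S,\eta \in H^2(B,\mathbb{Q})$. The Grothendieck-Riemann-Roch formula \cite[(6.26)]{FMNT} states that
\begin{equation}\label{eq:GRR}
\begin{aligned}
  \ch_0(\Phi E) &= x, \\
  \ch_1(\Phi E) &= -n\Theta + p^\ast(\eta + \tfrac12 xK_B), \\
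  \ch_2(\Phi E) &= -\Theta p^\ast(S + \tfrac12 nK_B) + (s + \tfrac12\eta K_B + \tfrac1{12}xK_B^2)f.
\end{aligned}
\end{equation}

\section{The cohomological transform}\label{sec:cohom}

\subsection{Polarisations}\label{para:curve}
Fix $a,b>0$ with $ha+2b>0$ and $ha+b \neq 0$, and set
\[
  \bo = a\Theta + bD, \qquad \kappa = a(ha+2b), \qquad \rho = \frac{\kappa}{(ha+b)^2}, \qquad C = \frac{2}{\kappa H_B^2}.
\]
For $u,v>0$ put $\omega = u\Theta + vD$ and $t = v+hu$. Since $h^2u^2+3huv+3v^2 = t^2+tv+v^2$, the curve along which limits are taken in \cite{LoW} is
\begin{equation}\label{eq:curve}
  \rho\, u\,(t^2+tv+v^2) = 6t.
\end{equation}
For each $v>0$ this has a root $u>0$, by the intermediate value theorem. We regard $u$ as a function of $v$ by choosing any such root. All limits are for $v \to \infty$, and the bound implicit in `$v \gg 0$' may depend on the objects at hand.

Equation \eqref{eq:curve} forces $t>0$, and then $t^2+tv+v^2 \geq 3tv$ gives $uv \leq 2/\rho$. Hence $u \to 0$ and $t/v \to 1$, the positive number $u(t+v)$ stays bounded, and $\omega$ is ample for $v \gg 0$. From $\Theta^2 \equiv h\Theta D$ and \eqref{eq:curve} we get
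\begin{equation}\label{eq:products}
\begin{aligned}
  \omega^2 &\equiv v^2H_B^2 f + u(t+v)\Theta D, \qquad & \omega^2\Theta &= t^2H_B^2, \\
  \bo^2 &\equiv b^2H_B^2 f + \kappa\,\Theta D, & \bo^2\Theta &= \kappa H_B^2/\rho, \\
  \omega\Theta &\equiv t\,\Theta D, & \omega^3/6 &= tH_B^2/\rho.
\end{aligned}
\end{equation}

\subsection{Slope functions}\label{para:slopes}
We use four additive functions on $D^b(X)$:
\[
  r = \ch_0, \qquad d = \bo^2\ch_1^\beta, \qquad c = D\,\ch_2^\beta, \qquad e = \ch_3^\beta - \tfrac1{24}K_B^2\,(f\ch_1).
\]
A fraction with denominator zero is read as $+\infty$ throughout. The slope is $\mu = d/r$. A nonzero sheaf $E$ is $\mu$-stable (resp.\ $\mu$-semistable) if $\mu(M) < \mu(E/M)$ (resp.\ $\leq$) for all subsheaves $0 \neq M \subsetneq E$. For a sheaf $T$ of dimension at most 1 we also put
\[
  \mu_\ast(T) = \frac{\ch_3^\beta(T)}{D\,\ch_2^\beta(T)} = \frac{e(T)}{c(T)}.
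\]
The functions $\mu$ and $\mu_\ast$ are called $\mu_{\bo,B}$ and $\mu_{\ast,B}$ in \cite{LoW}.

For a torsion sheaf $T$ we have
\begin{equation}\label{eq:torsion}
  d(T)>0 \ \text{ if } \dim T = 2, \qquad d(T) = 0 \text{ and } c(T) \geq 0 \ \text{ if } \dim T \leq 1.
\end{equation}
The second statement holds because $D$ is nef. The first is clear when $\bo$ is ample, but \eqref{eq:products} gives it for all $a,b$ as above. Indeed, $\bo^2\Theta>0$. For any other prime divisor $Y$, the numbers $fY$ and $\Theta DY$ are nonnegative, and they are not both zero because $\omega^2Y>0$ for $v \gg 0$. So $\bo^2Y>0$.

\begin{lem}\label{lem:numerical}
Let $E \in D^b(X)$ and $F = \Phi E[1]$. Then
\begin{gather}
  \ch_0(F) = -f\ch_1(E), \qquad f\ch_1(F) = r(E), \label{eq:swap} \\
  \omega^2\ch_1(F) = t^2H_B^2\, r(E) - u(t+v)\,c(E), \label{eq:re} \\
  \omega\ch_2(F) - \tfrac{\omega^3}{6}\ch_0(F) = \tfrac{t}{\kappa}\,d(E) - u\,e(E). \label{eq:im}
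\end{gather}
\end{lem}

\begin{proof}
In the notation of \ref{para:FMT} we have $r(E)=n$, $f\ch_1(E)=x$, and
\begin{gather*}
  \tfrac1\kappa\, d(E) = H_B(S+\tfrac12nK_B) + xH_B^2/\rho, \\
  c(E) = H_B(\eta+\tfrac12xK_B), \qquad e(E) = s+\tfrac12\eta K_B+\tfrac1{12}xK_B^2.
\end{gather*}
Substitute $\ch(F) = -\ch(\Phi E)$ from \eqref{eq:GRR} into the left-hand sides, and use \eqref{eq:products} and $\omega f = u$.
\end{proof}

\section{Limit tilt stability and its heart}\label{sec:heart}

\subsection{The limit heart}\label{para:delta}
Order $\mathbb{R}^2$ lexicographically, and for $A \in D^b(X)$ put
\[
  \delta(A) = \bigl(f\ch_1(A),\ \Theta D\,\ch_1(A)\bigr).
\]
By \eqref{eq:products}, $\omega^2\ch_1(A)$ has the same sign as $\delta(A)$ for $v \gg 0$. In particular a torsion sheaf has $\delta \geq 0$, with equality only if its dimension is at most 1. Define
\begin{align*}
  \Tl &= \{\text{sheaves all of whose quotients of positive rank have } \delta>0\}, \\
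  \Fl &= \{\text{torsion-free sheaves all of whose subsheaves have } \delta \leq 0\},
\end{align*}
and $\Bl = \langle \Fl[1],\Tl\rangle$. Note that $\Tl$ contains all torsion sheaves, and that $\delta \geq 0$ on $\Bl$. These are the categories of \cite[Section 4]{LoW}. A multiple of $f$ is added to $\Theta D$ there, which does not affect the sign of $\delta$.

\begin{lem}\label{lem:torsionpair}
The pair $(\Tl,\Fl)$ is a torsion pair. Hence $\Bl$ is the heart of a bounded t-structure, and $\Bl \cap D^{[0,1]} = \Tl$.
\end{lem}

\begin{proof}
The image of a nonzero map from $\Tl$ to $\Fl$ would have both $\delta>0$ and $\delta \leq 0$, so there is no such map. The class $\Tl$ is closed under quotients. It is also closed under extensions, because a quotient of an extension is an extension of quotients and $\delta$ is additive. Thus any sheaf has a maximal subsheaf in $\Tl$, and the quotient $A$ has no nonzero subsheaf in $\Tl$. In particular $A$ is torsion-free.

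If $A \notin \Fl$, choose $M \subset A$ of least rank with $\delta(M)>0$. For any quotient $M/K$ of positive rank, minimality gives $\delta(K) \leq 0$, so $\delta(M/K)>0$. Then $0 \neq M \in \Tl$, a contradiction.
\end{proof}

\begin{defn}\label{def:stability}
For $F \in \Bl$ let
\[
  \nu_\omega(F) = \frac{\omega\ch_2(F) - \frac{\omega^3}{6}\ch_0(F)}{\omega^2\ch_1(F)}.
\]
The object $F$ is \emph{limit tilt stable} (resp.\ \emph{semistable}) if each $\Bl$-subobject $0 \neq G \subsetneq F$ satisfies $\nu_\omega(G) < \nu_\omega(F/G)$ (resp.\ $\leq$) for $v \gg 0$.
\end{defn}

This is the $\overline{Z}^l$-stability of \cite{LoW}, where it is phrased using the phase $\phi \in (-\frac12,\frac12]$ with $\tan(\pi\phi) = 2\nu_\omega$.

\subsection{The inverse transform of the heart}
From now on we work in the heart
\[
  \Ac = \whPhi(\Bl).
\]
The functor $E \mapsto \Phi E[1]$ is an equivalence $\Ac \to \Bl$ with inverse $\whPhi$. Since $\delta \geq 0$ on $\Bl$, \eqref{eq:swap} shows that $r \geq 0$ on $\Ac$.

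\begin{lem}\label{lem:heart}
\begin{itemize}
\item[(a)] $\Fl \subset W_{1,\whPhi}$. Hence $\Ac \subset D^{[0,1]}$, and \ref{para:tilting} applies to $\Ac$.
\item[(b)] $H^1(E)$ is a torsion sheaf for every $E \in \Ac$, and $\Ac$ contains every torsion-free sheaf.
\item[(c)] Each $F \in \Bl$ sits in a $\Bl$-short exact sequence $0 \to F' \to F \to F'' \to 0$ with $F' \in \langle \Fl[1], W_{0,\whPhi}\rangle$ and $F'' \in W_{1,\whPhi} \cap \Tl$. For any such sequence, $\whPhi F' \cong H^0(\whPhi F)$ and $\whPhi F''[1] \cong H^1(\whPhi F)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $A \in \Fl$ and $M_i = H^i(\whPhi A)$. Applying $\Phi[1]$ to the triangle $M_0 \to \whPhi A \to M_1[-1]$ gives a triangle $\Phi M_0[1] \to A \to \Phi M_1$. Its cohomology sequence shows that $A_0 = \Phi M_0[1]$ is a subsheaf of $A$. By \eqref{eq:swap}, $r(M_0) = f\ch_1(A_0) \leq 0$, so $M_0$ is torsion. By \eqref{eq:swap} again, $r(A_0) = -f\ch_1(M_0) \leq 0$. As $A$ is torsion-free, $A_0=0$, and so $M_0=0$.

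(b) If $T$ is a sheaf with $T[-1] \in \Ac$, then $-r(T) \geq 0$. So the torsion class $\Coh(X) \cap \Ac[1]$ consists of torsion sheaves, and both claims follow from \ref{para:tilting}.

(c) In any such sequence $\whPhi F'$ and $\whPhi F''[1]$ are sheaves by (a), so they are the cohomology sheaves of $E = \whPhi F$. To construct one, apply $\Phi[1]$ to \eqref{eq:canonical}. Then $F'' = \Phi H^1(E)$ lies in $\Bl \cap D^{[0,1]} = \Tl$ and in $W_{1,\whPhi}$. Also $H^{-1}(F') \in \Fl$, so the first two terms of the triangle $\whPhi H^{-1}(F')[1] \to H^0(E) \to \whPhi H^0(F')$ are sheaves. The third term then has no $H^1$, that is, $H^0(F') \in W_{0,\whPhi}$.
\end{proof}

\section{Limit slopes of objects}\label{sec:slopes}

\subsection{The rescaled tilt slope}\label{para:lambda}
Put
\[
  \eps = \frac{u(t+v)}{t^2H_B^2}, \qquad C_v = \frac{t+v}{t\,\kappa H_B^2},
\]
so that $\eps \to 0^+$ and $C_v \to C$ by \ref{para:curve}. For $E \in \Ac$, Lemma \ref{lem:numerical} gives
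\begin{equation}\label{eq:key}
  \lambda_v(E) := (t+v)\,\nu_\omega(\Phi E[1]) = \frac{C_v\,d(E) - \eps\,e(E)}{r(E) - \eps\,c(E)}.
\end{equation}
The denominator is a positive multiple of $\omega^2\ch_1(\Phi E[1])$, so it is nonnegative for $v \gg 0$. We write $\lambda(E) \in [-\infty,+\infty]$ for the limit of $\lambda_v(E)$.

The factor $t+v$ is positive. So if $\Phi E[1]$ is limit tilt semistable, then $\lambda(M) \leq \lambda(E/M)$ for all $\Ac$-subobjects $0 \neq M \subsetneq E$. If $\lambda(M) < \lambda(E/M)$ for all such $M$, then $\Phi E[1]$ is limit tilt stable.

\begin{prop}\label{prop:limit}
The limit $\lambda(E)$ exists for every $E \in \Ac$, and:
\begin{itemize}
\item[(a)] $\lambda(E) = C\mu(E)$ if $r(E)>0$;
\item[(b)] $\lambda(E) = +\infty$ if $E$ is a torsion sheaf;
\item[(c)] $\lambda(E) = -\infty$ if $E = T[-1]$ for a sheaf $T$ of dimension 2;
\item[(d)] $\lambda(E) = \mu_\ast(T)$ if $E = T[-1]$ for a sheaf $T$ of dimension at most 1.
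\end{itemize}
\end{prop}

\begin{proof}
Part (a) is immediate from \eqref{eq:key}. Suppose $r(E)=0$. The sign of the denominator gives $c(E) \leq 0$. If $c(E)=0$ then $\lambda_v(E) = +\infty$, while if $c(E)<0$ then
\[
  \lambda_v(E) = \frac{C_v}{\eps}\cdot\frac{d(E)}{|c(E)|} + \frac{e(E)}{c(E)}.
\]
So the limit exists. We now use \eqref{eq:torsion}. In (b), either $d(E)>0$, or $c(E) \geq 0$ and hence $c(E)=0$; both give $+\infty$. In (d), $d(E)=0$, so $\lambda_v(E) = \mu_\ast(T)$ whether or not $c(E)$ vanishes.

In (c) we have $d(E)<0$, and only need to exclude $c(E)=0$. The object $F = \Phi E[1] = \Phi T$ lies in $\Bl \cap D^{[0,1]} = \Tl$. If $c(E)=0$, then $\delta(F)=0$ by \eqref{eq:re}. So $F$ is torsion by the definition of $\Tl$, and then $\dim F \leq 1$ by \ref{para:delta}. The left-hand side of \eqref{eq:im} is therefore nonnegative for $v \gg 0$, whereas the right-hand side tends to $-\infty$.
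\end{proof}

\section{Slope stability vs limit tilt stability}\label{sec:main}

The following is the comparison theorem of \cite[Section 6]{LoW}, with the same hypotheses and conclusions.

\begin{thm}\label{thm:main}
Let $p : X \to B$ be as in \ref{para:fibration}, and let $a,b>0$ satisfy $ha+2b>0$ and $ha+b \neq 0$.
\begin{itemize}
\item[(A)] Let $E$ be a $\mu$-stable torsion-free sheaf with the following property.
\begin{itemize}
\item[(V)] There is no nonzero $T \in W_{0,\Phi}$ of dimension at most 1 with
\[
  \mu_\ast(T) \geq \frac{2}{a(ha+2b)H_B^2}\,\mu(E)
\]
that admits a morphism $\alpha : T \to E[1]$ for which $\Phi\alpha$ is a $\Bl$-injection.
\end{itemize}
Then $\Phi E[1]$ lies in $\Bl$ and is limit tilt stable.
\item[(B)] Let $F \in \Bl$ be limit tilt semistable with $f\ch_1(F) \neq 0$, and let $0 \to F' \to F \to F'' \to 0$ be as in Lemma \ref{lem:heart}(c). Then $\whPhi F'$ is a $\mu$-semistable torsion-free sheaf, and $\whPhi F''[1]$ is a sheaf of dimension at most 1.
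\end{itemize}
\end{thm}

Every value of $\lambda$ in the two proofs is read off from Proposition \ref{prop:limit}.

\begin{proof}[Proof of Theorem \ref{thm:main}(A)]
We have $E \in \Ac$ by Lemma \ref{lem:heart}(b). Let $0 \to M \to E \to N \to 0$ be exact in $\Ac$ with $M,N \neq 0$. By \ref{para:lambda} it suffices to show $\lambda(M)<\lambda(N)$. Taking cohomology, we find that $N$ is a sheaf and that
\[
  0 \to M_0 \to E \to N \to T \to 0
\]
is exact, where $M_0 = H^0(M)$ and $T = H^1(M)$. The sheaf $T$ is torsion by Lemma \ref{lem:heart}(b). The ranks $r(M)$ and $r(N)$ are nonnegative with sum $r(E)>0$.

\emph{Suppose $r(M)>0$ and $r(N)>0$.} Since $d(T) \geq 0$ and $E$ is $\mu$-stable,
\[
  \mu(M) \leq \mu(M_0) < \mu(E/M_0) \leq \mu(N).
\]
Multiplying by $C$ gives $\lambda(M)<\lambda(N)$.

\emph{Suppose $r(N)=0$.} Then $N$ is a torsion sheaf, so $\lambda(N) = +\infty$, while $\lambda(M)$ is finite.

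\emph{Suppose $r(M)=0$.} Then $M_0=0$ because $E$ is torsion-free, so $M = T[-1]$. If $\dim T=2$, then $\lambda(M) = -\infty$ while $\lambda(N)$ is finite. If $\dim T \leq 1$, then $\mu(N) = \mu(E)$. Moreover $\Phi T \in \Bl \cap D^{[0,1]}$ is a sheaf, and $\Phi T \to \Phi E[1]$ is a $\Bl$-injection. So (V) gives
\[
  \lambda(M) = \mu_\ast(T) < C\mu(E) = \lambda(N). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(B)]
Put $E = \whPhi F \in \Ac$, $E_0 = H^0(E)$ and $T = H^1(E)$. By Lemma \ref{lem:heart}, $\whPhi F' \cong E_0$, $\whPhi F''[1] \cong T$, and $T$ is torsion. By \eqref{eq:swap}, the rank $r(E_0) = r(E) = f\ch_1(F)$ is nonzero, hence positive.

If $\dim T=2$, the quotient in \eqref{eq:canonical} has $\lambda = -\infty$ and the subobject has finite $\lambda$, which contradicts semistability. So $\dim T \leq 1$.

Let $0 \neq M \subsetneq E_0$ be a subsheaf with $E_0/M$ torsion-free. Then $M \in \Ac$ by \ref{para:tilting}, and $E_0/M \in \Ac$ by Lemma \ref{lem:heart}(b). Thus $M \subset E_0 \subset E$ are inclusions in $\Ac$. As $\dim T \leq 1$, the objects $E/M$ and $E_0/M$ have the same $r$ and $d$. Semistability therefore gives
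\[
  \lambda(M) \leq \lambda(E/M) = C\mu(E_0/M) < +\infty.
\]
In particular $M$ is not a torsion sheaf. The maximal torsion subsheaf of $E_0$ would be such an $M$ if it were nonzero, so $E_0$ is torsion-free. The inequality now says that $\mu(M) \leq \mu(E_0/M)$ for every saturated subsheaf $0 \neq M \subsetneq E_0$. Saturating a subsheaf does not decrease $d$, by \eqref{eq:torsion}, so $E_0$ is $\mu$-semistable.
\end{proof}

As in \cite{LoW}, condition (V) is automatic for reflexive sheaves.

\begin{cor}
If $E$ is a $\mu$-stable reflexive sheaf, then $\Phi E[1]$ is limit tilt stable.
\end{cor}

\begin{proof}
A reflexive sheaf has depth at least 2 at points of codimension at least 2. Hence $\Hom(T,E[1])=0$ whenever $\dim T \leq 1$, and (V) holds.
\end{proof}

\begin{rem}
Condition (V) is necessary apart from its case of equality. Suppose $E$ is a nonzero torsion-free sheaf, and that $T$ and $\alpha$ are as in (V) with $\mu_\ast(T) > C\mu(E)$. Then Proposition \ref{prop:limit}(a) and (d) show that $\Phi E[1]$ is not even limit tilt semistable.
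\end{rem}

\end{document}
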